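\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Derivative fractional NLS on the torus]{Low regularity well-posedness and the sharp Lipschitz threshold for derivative fractional nonlinear Schr\"odinger equations on the torus}
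\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For periodic fractional Schr\"odinger equations of order $\al\ge2$ with a polynomial derivative nonlinearity, a Mizohata-type condition is known to characterize well-posedness in $H^s$ when $s>\max(\frac\al2+1,\frac52)$. We prove this characterization for every $s>\frac32$ when $\al\ge1+\sqrt2$, and for $s>s_\al$ otherwise, where $s_\al\le\sqrt{10}/2$ is explicit. Solutions are unconditionally unique and satisfy a Lipschitz estimate in $H^{1/2}$. We show that $s_\al$ is sharp for this estimate. For all $\al\ge2$ and $s>\frac32$, the condition is equivalent to local existence for all data. We also determine the criterion for $1<\al<2$, which is different.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\dt u+iD^\al u=F(u,\dx u,\bar u,\overline{\dx u}),\qquad u|_{t=0}=\phi,
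\end{equation}
on $\T=\R/2\pi\Z$. Here $D^\al$ is the multiplier with symbol $|\xi|^\al$ and $F(\zeta,\om,\bar\zeta,\bar\om)$ is a polynomial. We omit the conjugate arguments from now on. The condition that governs \eqref{eq} is
\begin{equation}\label{M}
\int_\T\Im F_\om(\psi,\dx\psi)\,dx=0\quad\text{for all }\psi\in C^\infty(\T).
\end{equation}

For $\al=2$, Chihara \cite{Chi} constructed unique solutions under an equivalent condition. Kondo and Okamoto \cite{KO} proved that \eqref{M} is equivalent to well-posedness in $H^s(\T)$ for $\al=2$ and $s>\frac52$. Kato, Kondo and Okamoto \cite{KKO} proved the same equivalence for $\al>2$ and $s>\max(\frac\al2+1,\frac52)$. To our knowledge these are the best results for general $F$, although more is known for special nonlinearities \cite{Herr}. The problem on the line has a different criterion \cite{KO2}.

The closest low regularity result is due to Molinet and Tanaka \cite{MT}. They treat real-valued equations with nonlinearity $\dx f(v)$ and an odd dispersion relation of order $\al\in[2,3]$. They obtain unconditional well-posedness in $H^\sigma(\T)$ for $\sigma\ge\frac{5-\al}4$, $\sigma>\frac12$. Their theorem does not cover \eqref{eq}. With $v=\dx u$, its analogue would be $s\ge\frac{9-\al}4$, which reaches $\frac32$ only at $\al=3$.

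\begin{definition}
Let $s>\frac32$. A \emph{solution} on an interval $I\ni0$ is a function $u\in C(I;H^s(\T))$ satisfying \eqref{eq} in the sense of distributions. The problem is \emph{well-posed} in $H^s(\T)$ if every $\phi\in H^s(\T)$ has a unique solution on some $[-T,T]$, and this solution depends continuously on $\phi$ in $C([-T,T];H^s(\T))$.
\end{definition}

Let $Q(\theta)=\theta^2+3\al\theta+\al^2-2\al-1$. For $\al\ge2$, set
\[
s_\al=\frac32+\max\Big(0,\frac{\sqrt{5\al^2+8\al+4}-3\al}{4}\Big).
\]
For $s>\frac32$, we have $s>s_\al$ exactly when $Q(2s-3)>0$. The exponent $s_\al$ decreases from $s_2=\sqrt{10}/2=1.581\ldots$ to $\frac32$, and $s_\al=\frac32$ for all $\al\ge1+\sqrt2$. Our main result is the following.

\begin{theorem}\label{T1}
Let $\al\ge2$ and $s>s_\al$. Then \eqref{eq} is well-posed in $H^s(\T)$ if and only if \eqref{M} holds. In that case, for each $\rho>0$ there are $T,C>0$ such that solutions with data of $H^s$ norm at most $\rho$ exist on $[-T,T]$ and satisfy
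\begin{equation}\label{Lip}
\|u_1(t)-u_2(t)\|_{H^{1/2}}\le C\|u_1(0)-u_2(0)\|_{H^{1/2}},\qquad |t|\le T.
\end{equation}
\end{theorem}

The criterion for existence holds down to $\frac32$ for every $\al\ge2$.

\begin{theorem}\label{T2}
Let $\al\ge2$ and $s>\frac32$.
\begin{enumerate}
\item[(i)] Assume \eqref{M}. For each $\rho>0$ there is $T>0$ such that every $\phi$ in the ball $\{\|\phi\|_{H^s}<\rho\}$ has a solution on $[-T,T]$. The solution is unique for $\phi$ in a dense $G_\delta$ subset of the ball, which contains all its smooth elements. For such $\phi$, any solutions whose data tend to $\phi$ in $H^s$ converge to this solution in $C([-T,T];H^s)$.
\item[(ii)] If \eqref{M} fails, some $\phi\in H^s(\T)$ has no solution on $[0,T]$ or on $[-T,0]$ for any $T>0$.
\end{enumerate}
\end{theorem}

On the other hand, Theorem \ref{T1} as stated is false below $s_\al$.

\begin{theorem}\label{T3}
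Let $2\le\al<1+\sqrt2$ and $\frac32<s<s_\al$. The nonlinearity $F=\om^3+3\om\bar\om^2+|\om|^2\om$ satisfies \eqref{M}. However, there are no $\rho,T,C>0$ such that \eqref{Lip} holds for all $t\in[0,T]$ and all smooth solutions on $[0,t]$ whose data have $H^s$ norm at most $\rho$.
\end{theorem}

For weaker dispersion, the integral condition becomes a pointwise one.

\begin{theorem}\label{T4}
Let $1<\al<2$. If $\Im F_\om\not\equiv0$, the conclusion of Theorem \ref{T2}\,(ii) holds for every $s>\frac32$. For $s>\frac52$, \eqref{eq} is well-posed in $H^s(\T)$ if and only if $\Im F_\om\equiv0$.
\end{theorem}

For example, $F=i(\dx u)^2$ gives a well-posed problem in $H^2(\T)$ for every $\al\ge2$. For $1<\al<2$, it has data in every $H^s(\T)$, $s>\frac32$, with no solution.

\begin{remark}
The bound $\frac32$ cannot be lowered for the whole class. If $s<\frac32$ and $m$ is large, the admissible nonlinearity $|\dx u|^{2m}\dx u$ is not integrable for general $u\in H^s$. We do not treat the endpoints. We also do not decide whether \emph{every} datum has a unique solution when $\al<1+\sqrt2$ and $\frac32<s\le s_\al$: Theorem \ref{T3} disproves \eqref{Lip}, not uniqueness.
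\end{remark}

The exponent $s_\al$ comes from the following mechanism. Put $v=\dx u$ and $\sigma=s-1$. Two waves in $v$ with frequencies $M$ and $k-M$ create a potential with wave number $k$. If $M^\al\sim N^{\al-1}k$, this potential travels at the group velocity of frequency $N$. Its depth can be $NM^{-2\sigma}$, so it traps a packet on the scale $1/k$ once $NM^{-2\sigma}\gg N^{\al-2}k^2$. The self-interaction of the trapped packet has strength $N^{1-2\sigma}k$. Both effects are critical when $k=N^{2\sigma-1}$ and $Q(2\sigma-1)=0$.

The main step in Theorem \ref{T1} is an $L^4$ estimate which loses no more than this trapping scale. We prove it by applying the velocity averaging argument of \cite{GLPS,DL} to $\psi\otimes\bar\psi$, where $\psi$ is a gauged dyadic piece of the solution. The gauge is an operator form of the correction terms of \cite{KKO}, truncated in frequency as in \cite{Tao,HIKK}. Frequency-dependent time intervals go back to \cite{KT}, and their bilinear use follows \cite{MT}. Theorem \ref{T3} uses the dephasing of concentrated modes, as in \cite{BGT}. The idea that ellipticity forces extra regularity of the data is found in \cite{LMX,KiTs,KO,KKO}. The only result we import from \cite{KO,KKO} is that, under \eqref{M} and for $\al\ge2$, \eqref{eq} is well-posed in $H^s(\T)$ for $s>\max(\frac\al2+1,\frac52)$.

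Section \ref{S2} contains the multilinear estimates. Section \ref{S3} proves the positive parts of Theorems \ref{T1} and \ref{T2}. Section \ref{S4} proves non-existence and Theorem \ref{T4}. Section \ref{S5} proves Theorem \ref{T3}.

We use the following notation. Put $\lambda(\xi)=|\xi|^\al$, $\cL=\dt+iD^\al$, $(f,g)=\int_\T f\bar g$ and $\|f\|_\A=\sum|\ft f(\xi)|$. The operator $\dx^{-1}$ annihilates constants. For dyadic $N\ge1$, $\Delta_N$ is the sharp projection onto $N\le\langle\xi\rangle<2N$. These projections are uniformly bounded on $L^4$. A function has \emph{size} $N$ if its spectrum lies in $\langle\xi\rangle\sim N$. The letter $\eps$ denotes an arbitrarily small positive number, and $\delta$ denotes some positive number. The map $u\mapsto\bar u(-t)$ preserves the class of equations and our hypotheses, so we consider only $t\ge0$.

\section{Multilinear estimates}\label{S2}

Let $\al\ge2$ and $0<T\le1$. On $[0,T]\times\T$, define
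\begin{align*}
\|f\|_{Z_N}&=\|f\|_{L^\infty L^2}+N^{-1}\|\cL f\|_{L^\infty L^2},\\
\|f\|_{X_N}&=\|f\|_{L^2L^2}+N^{-1}\|\cL f\|_{L^2L^2}+N^{-1/2}\|f\|_{L^\infty L^2}.
\end{align*}
The norm $X_N^*$ is dual to $X_N$ under $\int_0^T(f,z)\,dt$. Note that
\begin{equation}\label{XZ}
\|f\|_{X_N}\les(T^{1/2}+N^{-1/2})\|f\|_{Z_N}.
\end{equation}

Let $f_1,\dots,f_p$, $p\ge3$, have sizes $N_1\ge\dots\ge N_p$. Let $\iota_j=\pm1$, with $f^{+}=f$ and $f^-=\bar f$. For a symbol $m$, put
\[
I=\int_0^T\sum_{\sum\iota_j\xi_j=0}m\prod_j\ft f_j(t,\xi_j)^{\iota_j}\,dt,\qquad
\Omega=\sum_j\iota_j\lambda(\xi_j),\qquad \Pi_j=\prod_{j\le i\le p}N_i^{1/2}.
\]
We may assume $N_1\sim N_2$. We set $N_j=0$ for $j>p$.

Divide $[0,T]$ into intervals $J$ of length $1/N_1$ and at most one shorter interval. On each $J$, set
\[
c_j(\xi)=\sup_J|\ft f_j(t,\xi)|+\int_J|\ft{\cL f_j}(t,\xi)|\,dt.
\]
Minkowski's inequality gives $\|c_j\|_{\ell^2}\les\inf_J\|f_j\|_{L^2}+\int_J\|\cL f_j\|_{L^2}$. Hence
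\begin{equation}\label{cj}
\|c_j\|_{\ell^2}\les\|f_j\|_{Z_{N_j}},\qquad N_1^{-1}\sum_J\|c_j\|_{\ell^2}^2\les\|f_j\|_{X_{N_j}}^2.
\end{equation}
Factor out $e^{-it\Omega}$, and integrate by parts when $|\Omega|\ge N_1$. The part of $I$ over $J$ is then bounded by a constant times
\begin{equation}\label{Sig}
N_1^{-1}\Sigma(|m|),\qquad\text{where}\quad\Sigma(m)=\sum_{\sum\iota_j\xi_j=0}\frac{m\prod_jc_j(\xi_j)}{\langle\Omega/N_1\rangle}.
\end{equation}
If $m$ depends on $t$, replace $|m|$ by $\sup_J|m|+\int_J|\dt m|$.

We write $\Sigma\preceq C$ for $\Sigma\les C\prod\|c_j\|_{\ell^2}$. By \eqref{cj}, this gives $|I|\les C\prod\|f_j\|$, with the $X_{N_j}$ norm on at most two factors of our choice and the $Z_{N_j}$ norm on the others. We denote this conclusion by $I\preceq C$. Young's inequality gives the \emph{trivial bound} $\sum\prod c_j\preceq\Pi_3$.

For a group $\mathcal I$ of indices, fix the other frequencies. Let $n(\mathcal I)$ be the largest number of admissible $(\xi_j)_{j\in\mathcal I}$ for which $\Omega$ lies in a given interval of length $N_1$. For disjoint groups $\mathcal I,\mathcal I'$,
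\begin{equation}\label{CS}
\Sigma(1)\preceq\log(2N_3)\,\big(n(\mathcal I)n(\mathcal I')\big)^{1/2}\prod_{j\notin\mathcal I\cup\mathcal I'}N_j^{1/2}.
\end{equation}
To see this, use the trivial bound where $|\Omega|\ge N_3^pN_1$. On each remaining level set of $\Omega$, apply Cauchy--Schwarz to the two groups and sum the other frequencies in $\ell^1$. The same bound holds on any subregion, with the counts taken there.

We use two counts.
\begin{enumerate}
\item[(a)] Suppose a pair satisfies $|\xi_i|\sim N_1$ and $|\xi_i-\xi_j|\ge\Lambda$, where $1\le\Lambda\les N_1$. Then $n\les1+N_1^{3-\al}/\Lambda\les N_1/\Lambda$. Indeed, along the constraint the derivative of $\Omega$ is $\pm(\lambda'(\xi_i)-\lambda'(\xi_j))$. Its modulus is $\ges N_1^{\al-2}\Lambda$, and the admissible set consists of $O(1)$ intervals.
\item[(b)] A triple of frequencies of modulus $\sim N_1$ has $n\les N_1\log(2N_1)$. Indeed, suppose its diameter is $\sim\Lambda$. The sum of three signs is nonzero, so there are $O(\Lambda)$ choices for the middle frequency. By (a), there are then $O(N_1/\Lambda)$ choices for the outer pair. Now sum over dyadic $\Lambda$.
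\end{enumerate}

Put $\beta_c=\max(0,\frac{3-\al}2)$.

\begin{lemma}\label{L1}
Let $m$ be independent of $t$, with $|m|\le1$.
\begin{enumerate}
\item[(i)] If $p\ge4$ and $N_3\ll N_1$, then $I\preceq\log(2N_3)\Pi_5$.
\item[(ii)] If $N_4\ll N_1$, then $I\preceq\log(2N_3)N_3^{-1}\Pi_3$.
\item[(iii)] If $N_4\ll N_3\ll N_1$ and $i\in\{1,2\}$, then
\[
|I|\les\Big(\frac{\log(2N_3)}{N_3}+\frac{N_3^{1/2}}{N_1}\Big)\Pi_4\,\|f_i\|_{X_{N_i}}\prod_{j\ne i}\|f_j\|_{Z_{N_j}}.
\]
\item[(iv)] If $f_j$ has size $\sim N_1$, then $\|f_j\|_{L^4(J\times\T)}^4\les N_1^{\beta_c-1+\eps}\|c_j\|_{\ell^2}^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \eqref{CS} with the pairs $\{1,3\}$ and $\{2,4\}$. Both have $n\les1$ by (a).

In (ii) and (iii) we may assume $N_3\gg1$, by the trivial bound. For $x\ge y\ge0$ we have $(x+y)^\al-x^\al-y^\al\ge x^{\al-1}y$. Therefore
\begin{equation}\label{nonres}
N_4\ll N_3\quad\Longrightarrow\quad|\Omega|\ges N_1^{\al-1}N_3\ge N_1N_3.
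\end{equation}
In this case (ii) follows from the trivial bound. If $N_4\ges N_3$, it follows from (i).

For (iii), integrate by parts on all of $[0,T]$, using \eqref{nonres}. We omit the norms of the factors. The boundary terms are $\les(N_1N_3)^{-1}N_1^{1/2}\Pi_3\le N_3^{-1}\Pi_4$. If $\cL$ falls on $f_j$ with $j\ge3$, we get $(N_1N_3)^{-1}N_j\Pi_3\le N_3^{1/2}N_1^{-1}\Pi_4$.

If $\cL$ falls on $f_1$, we get $(N_1N_3)^{-1}\|\cL f_1\|_{L^2L^2}\|g\|_{L^2L^2}$, where $g$ is multilinear in $f_2,\dots,f_p$ with a bounded symbol. Now $\|g\|_{L^2L^2}^2$ is a form covered by (i), whose four largest factors are $f_2,\bar f_2,f_3,\bar f_3$. Thus $\|g\|_{L^2L^2}\les\log(2N_3)\Pi_4$, with either norm on $f_2$. The case of $f_2$ is symmetric.

For (iv), use \eqref{CS} with two pairs, each consisting of equal signs. Such a pair has $O(\Lambda)$ choices with $|\xi_i-\xi_j|\le\Lambda$. Taking $\Lambda=N_1^{\beta_c}$ in (a) gives $n\les N_1^{\beta_c}$.
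\end{proof}

The next lemma handles four comparable sizes. Let $\Lambda_4$ be the diameter of $\{\xi_1,\dots,\xi_4\}$, and let $\Lambda_3$ be the least diameter of three of these points.

\begin{lemma}\label{L2}
Let $N_4\ges N_1$, and replace the constraint by $\sum\iota_j\xi_j=l$, with $|l|\ll N_1$. At every point, either $|\Omega|\ges N_1^\al$ or $\Lambda_4\les\Lambda_3+N_5+|l|$. Moreover,
\[
\Sigma\big(\Lambda_3+N_5+N_1\mathbf 1_{|\Omega|\ges N_1^\al}\big)\preceq N_1^{1+\eps}\Pi_5.
\]
\end{lemma}

\begin{proof}
For the first claim we may assume $E:=\Lambda_3+N_5+|l|\ll N_1$. Relabel so that $\xi_1,\xi_2,\xi_3=\xi+O(E)$, and put $\iota=\iota_1+\iota_2+\iota_3$. Then
\[
\iota_4\xi_4=-\iota\xi+O(E),\qquad\Omega=(\iota+\iota_4|\iota|^\al)|\xi|^\al+O(EN_1^{\al-1}).
\]
The coefficient $\iota+\iota_4|\iota|^\al$ vanishes only if $\iota=-\iota_4$. In that case $\xi_4=\xi+O(E)$.

We treat the three weights separately. The last one is handled by the trivial bound, since $\Pi_3\sim N_1\Pi_5$. For the weight $\Lambda_3$, order the four points on the line. Pair the first with the third and the second with the fourth. Both gaps are at least $\Lambda_3$, so (a) and \eqref{CS} apply on each dyadic range of $\Lambda_3$.

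For the weight $N_5$, suppose first that two of $\xi_1,\dots,\xi_5$ differ by $\ges N_1$. When $N_5\ll N_1$, choose the pair $\{1,5\}$. Apply (a) to the pair and (b) to the other three points. This gives $N_5N_1^{1/2+\eps}\Pi_6\le N_1^{1+\eps}\Pi_5$. Otherwise all five points are close together. The sum of five signs is nonzero, so the constraint forces $N_6\ges N_1$. Applying (b) to two triples gives $N_5N_1^{1+\eps}\Pi_7\sim N_1^{1+\eps}\Pi_5$.
\end{proof}

\section{Well-posedness}\label{S3}

In this section $\al\ge2$ and \eqref{M} holds. The first identity below is Chihara's form of \eqref{M}.

\begin{lemma}\label{L3}
There are real-valued polynomials $\Phi(\zeta,\bar\zeta)$ and $H(\zeta,\om,\bar\zeta,\bar\om)$ such that
\[
\Im F_\om=\Phi_\zeta\om+\Phi_{\bar\zeta}\bar\om,\qquad F=H_{\bar\om}+\tfrac i2\Phi_\zeta\om^2+i\Phi_{\bar\zeta}|\om|^2.
\]
\end{lemma}

\begin{proof}
The Euler--Lagrange expression of the functional in \eqref{M} vanishes identically. Its second order part is the Hessian of $\Im F_\om$ in $\om$, so $\Im F_\om$ is affine in $(\om,\bar\om)$. Testing with constants shows that it vanishes at $\om=0$. It thus defines a real one-form with zero integral over every closed curve, and this form is $d\Phi$.

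Let $F^0=F-\frac i2\Phi_\zeta\om^2-i\Phi_{\bar\zeta}|\om|^2$. Then $F^0_\om$ is real. Hence $\overline{F^0}d\om+F^0d\bar\om$ is closed for each $\zeta$, and we take $H$ to be its primitive.
\end{proof}

Fix $\frac12<\sigma\le\frac35$ and put $\theta=2\sigma-1$. Let $u_1,u_2$ be solutions on $[0,T]$, bounded by $\rho$ in $L^\infty H^{1+\sigma}$, and let $v_j=\dx u_j$. Constants may depend on $\rho$ but not on $T\le1$. We call $u_j$, $v_j$ and their conjugates \emph{background factors}. Since $H^\sigma$ is an algebra,
\begin{equation}\label{bg}
\|\Delta_Mv_j\|_{Z_M}+M\|\Delta_Mu_j\|_{Z_M}\les M^{-\sigma}.
\end{equation}

We treat two cases together: $(w,r)=(u_1-u_2,\frac12)$, and $(w,r)=(v_1,\sigma)$ with $u_2=u_1$. In both cases,
\begin{equation}\label{lin}
\cL w=aw_x+b\bar w_x+a'w+b'\bar w.
\end{equation}
Here $a,b,a',b'$ are the averages of $F_\om,F_{\bar\om},F_\zeta,F_{\bar\zeta}$ over the segment from $u_2$ to $u_1$. They are polynomials in the background factors. By Lemma \ref{L3}, $\Im a=\dx\Phi^\sharp$, where $\Phi^\sharp$ is the corresponding average of $\Phi$. Multiplication by $H^\sigma$ preserves $H^{r-1}$, so
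\[
\|\Delta_Mw\|_{Z_M}\les M^{-r}\|w\|_{L^\infty H^r}.
\]

\subsection{Gauge transformation}

Let $N\ge N_0(\rho)$ be a large dyadic number. Put $\mu=N^{\al-2}$ and $\cS=\{N/16\le|\xi|\le32N\}$. Let $\wt w$ be the projection of $w$ onto $\cS$. Let $P=P_N$ be a smooth real multiplier supported in $N/2\le|\xi|\le4N$, with $P\Delta_N=\Delta_N$. For a function $g$ with spectrum in $|\xi|\ll N$, define the translation invariant norm
\[
\|g\|_*=\sup\{\|gy\|_{X_N^*}:\ \|y\|_{Z_N}\le1,\ \operatorname{supp}\ft y\subset\cS\}\le\|g\|_{L^\infty_{t,x}}.
\]

Expand a polynomial in the background factors into dyadic pieces. Let $g_M$ be the sum of the pieces whose largest size is $M\ll N$. Apply Lemma \ref{L1}\,(i) if the second largest size is $\ges M$, and Lemma \ref{L1}\,(iii) otherwise. With \eqref{bg}, this gives
\begin{equation}\label{kap}
\|g_M\|_*\les\kappa(M):=M^{-2\sigma}\log(2M)+M^{1/2-\sigma}N^{-1},\qquad\sum_{M\le N}M\kappa(M)\les1.
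\end{equation}
The same bound holds with a bounded multilinear symbol inserted, and with $u_j$ replaced by $\langle D\rangle u_j$.

Let $K\le N^{1-\delta}$ be dyadic. Define $A,B,\Phi^K$ from $a,b,\Phi^\sharp$ by replacing each $u_j$ with $\sum_{M\le K}\Delta_Mu_j$. Then $\Im A=\dx\Phi^K$, so the mean $a_0(t)$ of $A$ is real. Let $q$ be a smooth real multiplier supported in $|\xi|\sim N$ and equal to $\xi/\lambda'(\xi)=|\xi|^{2-\al}/\al$ on $\cS$. Set
\begin{gather*}
\Theta=\Phi^K-i\dx^{-1}\Re A,\qquad G=\sum_{0\le n\le\log N}\frac{\Theta^nq^n}{n!},\qquad\psi=GPw,\\
\cR=(a-A)w_x+(b-B)\bar w_x+a'w+b'\bar w.
\end{gather*}
Thus $\Theta_x=-i(A-a_0)$, and $G$ shifts frequencies by $O(K\log N)\ll N$.

\begin{proposition}\label{P1}
On functions of size $N$, the operators $G$ and $G^*$ are bounded in $Z_N$, $X_N$ and $L^4$. For $p=2,4$ we have $\|\psi(t)\|_{L^p}\sim\|Pw(t)\|_{L^p}$, with constants depending only on the $L^\infty H^1$ norms of $u_1,u_2$. Moreover,
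\begin{equation}\label{gauged}
\cL\psi=a_0\psi_x+iVq\psi+GP\cR+e,\qquad\|e\|_{X_N^*}\les\|\wt w\|_{Z_N}.
\end{equation}
Here $V$ is real, has mean zero and spectrum in $|\xi|\les K$, and satisfies
\begin{equation}\label{Vb}
\|V\|_{L^\infty\A}\les\mu N,\qquad\|V_x\|_*\les\sum_{M\le K}M^\al\kappa(M).
\end{equation}
\end{proposition}

\begin{proof}
Differentiate $A$ in time, writing $\dt f=-iD^\al f+\cL f$ for each truncated factor. This gives $\dt A=A_1+A_2$, where $A_1$ contains the terms with $D^\al$. We have $\|A_1\|_{H^{\sigma-1}}\les K^{\al-1}$ and $\|A_2\|_{H^{\sigma-1}}\les1$. Put $V=-\dx^{-1}\Re A_1$. Then \eqref{Vb} follows from $H^\sigma\subset\A$ and \eqref{kap}.

Write $\Theta_t=iV+\Theta'$, with $\Theta'=\dt\Phi^K-i\dx^{-1}\Re A_2$. The function $\Phi^K$ contains only the factors $u_j,\bar u_j$. Hence \eqref{kap} gives
\[
\|\Theta'\|_*\les1+\sum_{M\le K}M^{\al-1}\kappa(M)\les\mu,\qquad\|\Theta_{xx}\|_*=\|A_x\|_*\les1.
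\]
Also $\|\Theta\|_\A+\|\Theta_x\|_\A\les1$ and $\|\Theta_t\|_\A\les\mu N$. On functions of size $N$, the commutator $[\cL,\Theta/\mu]$ therefore has $L^2$ norm $O(N)$. So multiplication by $\Theta/\mu$ is bounded on $Z_N$ and $X_N$, and by duality on $X_N^*$. Since $q=O(\mu^{-1})$, the bounds for $G$ and $G^*$ follow by summing the series.

If $\al>2$, then $G=1+O(\mu^{-1})$ on $L^p$. If $\al=2$, then $GP=(e^{\Theta/2}+O(N^{-1}))P$, and $|e^{\Theta/2}|=e^{\Phi^K/2}$. This proves the norm equivalence.

Call a term \emph{acceptable} if it obeys the bound for $e$. We use the following observation. Suppose a bilinear operator acting on $(g,y)$ has a bounded symbol which is smooth on the scale $N$ in both variables. Expanding the symbol in a Fourier series writes the operator as an absolutely convergent sum of products of translates of $g$ and $y$. Its $X_N^*$ norm is thus $\les\|g\|_*\|y\|_{Z_N}$.

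Let $y=Pw$. By this observation, $[P,A]w_x$ is acceptable, being controlled by $\|A_x\|_*$. When $P(B\bar w_x)$ is tested against $z$, the two largest factors have the same sign $\iota_j$. Hence $|\Omega|\sim N^\al$, and this term is acceptable by \eqref{Sig} and the trivial bound. Up to acceptable terms, therefore, $\cL y=Ay_x+P\cR$.

Next, $\cL\psi=G\cL y+[iD^\al,G]y+G_ty$. We claim that, up to acceptable terms,
\[
G(Ay_x)=AGy_x,\qquad[iD^\al,G]y=-(A-a_0)Gy_x,\qquad G_ty=iVq\psi.
\]
In the first identity, the error is $\sum\Theta^n[q^n,A]y_x/n!$. It is controlled by $\|A_x\|_*$.

For the second, expand $\lambda(\xi+l)-\lambda(\xi)$ to first order in $l$ and use $q\lambda'=\xi$. The first order term is the one displayed. The Taylor remainder is a sum of bilinear operators of size $\mu$ acting on $(\dx^2\Theta^n,q^ny)/n!$. Here
\[
\dx^2\Theta^n=n\Theta^{n-1}\Theta_{xx}+n(n-1)\Theta^{n-2}\Theta_x^2.
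\]
The last term is bounded in $L^\infty$. In the other term, absorb $(\Theta/\mu)^{n-1}$ into $y$ and use $\|\Theta_{xx}\|_*\les1$.

For the third, $\Theta_tGqy=iVq\psi+iV[G,q]y+\Theta'Gqy$. The last two terms are acceptable, because $\|[G,q]\|_{L^2\to L^2}\les\mu^{-2}N^{-1}$ and $\|\Theta'\|_*\les\mu$. In both of these computations, the end of the series contributes $O(NC^n/n!)=o(1)$, where $n=\lfloor\log N\rfloor$.

Finally, $a_0(Gy_x-\psi_x)$ is bounded in $L^2$ by $\|y\|_{L^2}$. This proves \eqref{gauged}.
\end{proof}

To estimate $\cR$, let $z$ have spectrum in the support of $P$, and expand $\int_0^T(\cR,z)\,dt$ into dyadic pieces. Let $N'$ be the size of $w$, and $M$ the largest size of a background factor. Let $N_1\ge N_2\ge\dots$ list all the sizes, including $N$. A piece has \emph{type 1} if $M\ll N$, \emph{type 3} if $N_4\ges N_1$, and \emph{type 2} otherwise. We choose the constants so that types 1 and 3 are disjoint. Denote the three sums by $R_1,R_2,R_3$.

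\begin{lemma}\label{L4}
We have
\begin{equation}\label{R1}
|R_1|\les(1+NK^{-2\sigma}\log N)\|\wt w\|_{Z_N}\|z\|_{X_N}.
\end{equation}
Each piece of type 2 is bounded by a constant times
\begin{equation}\label{R2p}
\log(2N_3)N^{-1/2}\|z\|_{X_N}\prod_{f_j\ne z}N_j^{1/2}\|f_j\|_{Z_{N_j}}.
\end{equation}
Now normalize $\|w\|_{L^\infty H^r}=1$. Then
\begin{equation}\label{R2}
|R_2|\les N^{\eps-\sigma}\|z\|_{X_N}.
\end{equation}
Suppose that $\|\Delta_Mv_j\|_{L^4_{t,x}}\les M^{\beta_0/4-\sigma}$ for all $M$, where $0\le\beta_0<1$. Then
\begin{equation}\label{R3a}
|R_3|\les N^{(3\beta_c+\beta_0)/4-\theta-r+\eps}\|z\|_{X_N}.
\end{equation}
If in addition $\|\Delta_Mw\|_{L^4_{t,x}}\les M^{\beta_0/4-r}$ for all $M$, then
\begin{equation}\label{R3b}
|R_3|\les N^{\beta_0-\theta-r}\big(\|z\|_{L^\infty L^2}+N^{-\beta_0/4}\|z\|_{L^4_{t,x}}\big).
\end{equation}
\end{lemma}

\begin{proof}
In type 1, the terms containing a derivative of $w$ have $M>K$. So \eqref{R1} follows from \eqref{kap}, applied also with $w$ conjugated. The other terms are bounded directly in $L^2$.

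In types 2 and 3, we have $N_1\sim M\ges N,N'$ and $N_3\ges\min(N,N')$. Thus $NN'\les MN_3$. The derivative costs at most $N'$, and
\[
N'N_3^{-1}\Pi_3\sim\frac{N'N^{1/2}}{MN_3}\prod_{f_j\ne z}N_j^{1/2}\les N^{-1/2}\prod_{f_j\ne z}N_j^{1/2}.
\]
Lemma \ref{L1}\,(ii) now gives \eqref{R2p}. Summing with \eqref{bg} and $r\ge\frac12$ gives \eqref{R2}.

For type 3, put the four largest factors in $L^4_{t,x}$ and the others in $L^\infty$. At least two of the four are background factors. Suppose the four $L^4$ norms together lose $M^{\beta'}$ relative to the $L^2$ normalizations, with $\beta'<1$. Since $\Pi_5\sim M^{-2}\Pi_1$, the sum of the pieces is bounded by the norm of $z$ times
\[
\sum_{M\ges N}\sum_{N'\les M}N'M^{-2}(NN')^{1/2}(N')^{-r}M^{-\theta+\beta'}\les N^{\beta'-\theta-r}.
\]
Taking $\beta'=\beta_0$ gives \eqref{R3b}.

For \eqref{R3a}, apply H\"older's inequality on each interval $J$. Use Lemma \ref{L1}\,(iv) for three of the four factors, and keep the $L^4(J\times\T)$ norm of a background factor $f$. Let $c$ be the sequence associated with $z$. By \eqref{cj},
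\[
\sum_JN_1^{-3/4}\|f\|_{L^4(J\times\T)}\|c\|_{\ell^2}\les\|f\|_{L^4_{t,x}}\|z\|_{X_N}.
\]
So we may take $\beta'=(3\beta_c+\beta_0)/4+\eps$.
\end{proof}

\subsection{Energy estimates}

In this subsection, and in Subsection \ref{SSdiff}, take $K\sim N^{1-\delta}$ with $\delta$ so small that $NK^{-2\sigma}\log N\les1$. The term $a_0\psi_x$ in \eqref{gauged} preserves the $L^2$ norm. The term $iVq\psi$ contributes $i([V,q]\psi,\psi)$, which is controlled by $N^{1-\al}\|V_x\|_*\les1$. Using \eqref{XZ} and \eqref{R1} on $[0,t]$, we obtain
\begin{equation}\label{en}
\|\psi(t)\|_{L^2}^2\le\|\psi(0)\|_{L^2}^2+C(T^{1/2}+N^{-1/2})\|\wt w\|_{Z_N}^2+2\Re(R_2+R_3).
\end{equation}
The test function here is $z=Ww$, where $W=PG^*GP$.

The following estimate holds for every $\sigma>\frac12$ in our range and for every solution.

\begin{proposition}\label{P2}
Let $u=u_1$ and $v=\dx u$. Let $\frac12<\sigma'<\sigma$ and $\gamma\ge1$. Suppose $\varpi_1=1$ and $2^{\sigma'}\le\varpi_{2N}/\varpi_N\le2^\gamma$. If $T\le T_0(\rho,\sigma',\gamma)$, then
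\[
\sum_N\varpi_N^2\|\Delta_Nv\|_{L^\infty L^2}^2\le C_0\Big(1+\sum_N\varpi_N^2\|\Delta_Nv(0)\|_{L^2}^2\Big).
\]
The constant $C_0$ depends on $u$ only through $\|u\|_{L^\infty H^1}$.
\end{proposition}

\begin{proof}
Take $w=v$. Put
\[
d_N=\|\Delta_Nv\|_{L^\infty L^2},\qquad S_N=\sum_{M\ges N}(M/N)^{1/2}d_M.
\]
In $\Delta_MF(u,v)$, some factor has size $\ges M$. Placing the others in $L^\infty$ gives $\|\Delta_Mv\|_{Z_M}\les\sum_{M'\ges M}d_{M'}$ for large $M$. In particular, $\|\wt w\|_{Z_N}\les S_N$.

We also decompose the function $v$ in $z=Wv$ dyadically. Only sizes $\sim N$ occur, and we use these sizes to define the types. In \eqref{R2p}, keep the largest factor other than $z$ and apply \eqref{bg} to the rest. The second largest of these factors has size $\ges N_3$, and it absorbs the logarithm. Hence
\[
|R_2|\les(T^{1/2}+N^{-1/2})S_N^2.
\]

The sum $R_3$ is the type 3 part of $\int(\dx F(u,v),Wv)\,dt$. Suppose first that a factor $u$ or $\bar u$ has size at least $N_4$. Its $L^\infty$ norm is $O(N_1^{-1})$, which compensates the derivative. Putting another large factor and $Wv$ in $L^2$ bounds these pieces by $TS_N^2$.

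In the remaining pieces, the four largest factors are $v$ or $\bar v$. The last two terms in the formula for $F$ in Lemma \ref{L3} are only quadratic in $v,\bar v$, so they do not occur. We may thus replace $F$ by $H_{\bar\om}$. Since $H$ is real,
\begin{equation}\label{Ham}
2\Re(\dx H_{\bar\om},Wv)=-\int_\T\big(H_\om\,\dx Wv+H_{\bar\om}\,\overline{\dx Wv}\big)\,dx.
\end{equation}

Write $We^{i\xi x}=\sum_{|l|\ll N}W_l(t,\xi)e^{i(\xi+l)x}$, and put $\|g\|'=\sup|g|+N\operatorname{Lip}g$ for functions of $\xi$. The bounds for $\Theta$ give
\[
\sum_l\langle l\rangle\|W_l\|'\les1,\qquad\sum_l\|\dt W_l\|'\les N.
\]
Self-adjointness gives $\overline{W_{-l}(\xi)}=W_l(\xi-l)$.

Fix a monomial of $H$. In \eqref{Ham}, the operator $\dx W$ acts in turn on each factor $v$ or $\bar v$, and our range of sizes is symmetric in these factors. We obtain a sum over $l$ of forms with constraint $\sum\iota_j\xi_j=-l$ and symbol
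\[
m_l=-i\sum_{j:\,f_j\text{ a piece of }v}\iota_j\xi_jW_l(t,\xi_j)+O(|l|\,\|W_l\|').
\]
The function $\xi W_l(\xi)$ vanishes at $0$ and has Lipschitz constant $O(\|W_l\|')$. If $\iota_1+\dots+\iota_4=0$, the four largest terms cancel up to $O(\Lambda_4\|W_l\|')$. Otherwise, the constraint gives $N_1\les\Lambda_4+N_5+|l|$. In either case,
\[
|m_l|\les(\Lambda_4+N_5+|l|)\|W_l\|'.
\]
The same bound holds for $\dt m_l$, with $\dt W_l$ in place of $W_l$.

On the region $\Lambda_4+N_5\les|l|$, use the trivial bound at fixed time and $\sum|l|\|W_l\|'\les1$. On the rest, the first claim of Lemma \ref{L2} shows that $\Lambda_4+N_5+|l|$ is bounded by the weight in that lemma. We can sum its estimate over $l$, because
\[
\sum_l\Big(\sup_J\|W_l\|'+\int_J\|\dt W_l\|'\Big)\les1.
\]
Apply \eqref{bg} to all but two of the largest factors. These pieces then contribute
\[
\les\sum_{M\ges N}M^{\eps-\theta}\|\Delta_Mv\|_{Z_M}^2\les N^{-\delta}S_N^2.
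\]

Combining these bounds with \eqref{en} and Proposition \ref{P1}, we find
\[
d_N^2\le C_0\|P_Nv(0)\|_{L^2}^2+C(T^{1/2}+N^{-\delta})S_N^2\qquad(N\ge N_0).
\]
For $N<N_0$, the equation gives $d_N\le\|\Delta_Nv(0)\|_{L^2}+CTN_0$. Since $\sigma'>\frac12$, Schur's test gives $\sum\varpi_N^2S_N^2\les\sum\varpi_N^2d_N^2$.

First replace $\varpi_N$ by $\min(\varpi_N,nN^{\sigma'})$. This weight obeys the same hypotheses and makes the sums finite. Choose $N_0$ large and then $T$ small to absorb the last term. Finally let $n\to\infty$.
\end{proof}

We draw three consequences for $s>\frac32$, taking $\sigma=\min(s-1,\frac35)$.

\emph{Uniform bounds.} Suppose $u$ is bounded by $\rho$ in $H^s$. Its Duhamel term is $O(T)$ in $H^\sigma$ and bounded in $H^{1+\sigma}$. Hence $\|u\|_{L^\infty H^1}\le\|\phi\|_{H^1}+1$ for $T\le T(\rho)$, and $C_0$ depends only on the data. Take $\varpi_N=N^{s-1}$ and use continuity in time. It follows that all solutions with data in a given ball of $H^s$ are uniformly bounded in $H^s$, up to a time $T$ depending only on the ball. Iterating Proposition \ref{P2} on subintervals shows that every higher Sobolev norm of the data persists up to this time.

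\emph{Compactness.} For a compact set of data in this ball, there is an admissible weight with $\varpi_N/N^{s-1}\to\infty$ for which the weighted norms of the data are bounded. The high frequency tails of the solutions are therefore uniformly small in $L^\infty H^s$. The low frequencies are equicontinuous in time. By the Arzel\`a--Ascoli theorem, the set of all these solutions is compact in $C([0,T];H^s)$.

\emph{Existence.} Smooth data have local solutions by \cite{KO,KKO}. The uniform bounds show that these are smooth and extend to $[0,T]$. Approximation and compactness then give a solution for every datum in the ball.

\subsection{\texorpdfstring{$L^4$}{L4} estimates}

The next lemma requires control only of the derivative of the real potential $V$.

\begin{lemma}\label{L5}
Let $2\le\al<3$, $1\le L\le N^{\beta_c}$ and $R_0=\mu L^2$. Let $\psi$ have spectrum in $N/4\le|\xi|\le8N$, with $\|\psi\|_{Z_N}\les1$, and suppose
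\[
\cL\psi=a_0(t)\psi_x+iVq\psi+f.
\]
Assume that $a_0$ is real and bounded, and that $V$ is real with mean zero and spectrum in $|\xi|\ll N$. Assume also that
\[
\|V\|_{L^\infty\A}\les\mu N,\qquad\|V_x\|_*\les\mu LR_0,\qquad\|f\|_{X_N^*}\les R_0.
\]
Then $\|\psi\|_{L^4_{t,x}}^4\les N^\eps L$.
\end{lemma}

\begin{proof}
Frequencies $|k|\le L$ contribute $O(L)$ to $\||\psi|^2\|_{L^2_{t,x}}^2$. By duality, it suffices to show that
\[
\Big|\int_0^T(h\psi,\psi)\,dt\Big|\les N^\eps L^{1/2}
\]
when $\|h\|_{L^2(\R\times\T)}=1$ and $h$ has spatial frequencies $|k|\sim\Lambda$, with $L\le\Lambda\les N$.

Split $V=V^{\rm lo}+V^{\rm hi}$ smoothly at frequency $LN^{-\eps}$. Translation invariance gives $\|V^{\rm hi}\|_*\les N^\eps\mu R_0$ and $\|\dx^jV^{\rm lo}\|_*\les L^j\mu R_0$ for $j\ge1$. We put $iV^{\rm hi}q\psi$ into $f$, at the cost of $N^\eps$, and write $V$ for $V^{\rm lo}$.

Describe an operator by its matrix entries from frequency $\xi$ to $\xi+k$, and take the Fourier transform in time, with dual variable $\tau$. Commutation with $\cL$ multiplies the entries by $i\Xi$, where
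\[
\Xi=\tau+\lambda(\xi+k)-\lambda(\xi).
\]
Let $\chi$ be a smooth cutoff to $\cS$, equal to $1$ on the spectrum of $\psi$. We may replace $h$ by the operator with entries $\chi(\xi)\chi(\xi+k)\wt h(\tau,k)$. On their support,
\[
|\partial_\xi\Xi|\sim\mu\Lambda,\qquad|\partial_\xi^j\Xi|\les\mu\Lambda N^{1-j}.
\]

Decompose this operator smoothly into a piece with $|\Xi|\les\mu\Lambda L$ and pieces $h_R$ with $|\Xi|\sim R=\mu\Lambda\nu$, where $\nu=2L,4L,\dots$. Note that $R\ge R_0$. Let $HS$ denote the Hilbert--Schmidt norm. Counting the admissible $\xi$ shows that the first piece has $L^2HS$ norm $O(L^{1/2})$, which suffices. It also gives $\|h_R\|_{L^2HS}\les\min(\nu,N)^{1/2}$.

Let $\Gamma$ have entries $h_R/(i\Xi)$, so that $[\cL,\Gamma]=h_R$. Put $b=\min(\nu,N)^{1/2}/R$. Then $\|\Gamma\|_{L^2HS}\les b$. Differentiating $\|\Gamma\|_{HS}^2$ in time gives $\|\Gamma\|_{L^\infty HS}\les bR^{1/2}$. Consequently,
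\begin{equation}\label{Gam}
\|\Gamma\psi\|_{X_N}+\|\Gamma^*\psi\|_{X_N}\les b(1+R/N).
\end{equation}
Let $\Gamma^{(j)}$ be obtained by applying $\partial_\xi^j$ to the entries. It satisfies the same bounds with an extra factor $L^{-j}$. Since $R_0/(\mu\Lambda)\le L$, we have
\begin{equation}\label{sumR}
\sum_Rb(R_0R)^{1/2}\les L^{1/2}\log N,\qquad\sum_R\Lambda b\les1.
\end{equation}

We estimate $\int_0^T(h_R\psi,\psi)\,dt$ by the summands in \eqref{sumR}, using
\[
(h_R\psi,\psi)=\frac d{dt}(\Gamma\psi,\psi)-(\Gamma\cL\psi,\psi)-(\Gamma\psi,\cL\psi).
\]
The boundary terms are $O(bR^{1/2})$. If $R\ge N^2/R_0$, the other terms are $\les bN\le b(R_0R)^{1/2}$.

Now let $R_0\le R\le N^2/R_0$. Then $R_0(1+R/N)\les(R_0R)^{1/2}$. By \eqref{Gam}, the terms containing $f$ are $\les N^\eps b(R_0R)^{1/2}$. The terms containing $a_0$ combine to the commutator $a_0[\Gamma,\dx]$, and contribute $O(\Lambda b)$.

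Because $V$ is real, its terms combine to $i((\Gamma Vq-qV\Gamma)\psi,\psi)$. The entries of $\Gamma Vq-qV\Gamma$ from $\xi$ to $\xi+k+l$ are sums of
\[
\ft V(l)\Big[\big(\Gamma(k,\xi+l)-\Gamma(k,\xi)\big)q(\xi)+\big(q(\xi)-q(\xi+k+l)\big)\Gamma(k,\xi)\Big].
\]
The difference of the values of $q$ is $O(\Lambda/(\mu N))$, so the second term contributes $O(\Lambda b)$. Expand the first term by Taylor's formula in $l$. The term of order $j\ge1$ is a multiple of $(\dx^jV)\Gamma^{(j)}q$. It contributes
\[
\les\|\dx^jV\|_*\|\Gamma^{(j)}q\psi\|_{X_N}\les R_0b(1+R/N)\les b(R_0R)^{1/2}.
\]
Since $|l|\les LN^{-\eps}$, the Taylor remainder of order $j$ contributes $O(N^{2-j\eps}b)$. This is negligible for large $j$. Summing with \eqref{sumR} completes the proof.
\end{proof}

\begin{proposition}\label{P3}
If $Q(\theta)>0$, there is $\beta\in(0,\theta)$ such that, in both cases of \eqref{lin},
\begin{equation}\label{L4est}
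\|\Delta_Nw\|_{L^4_{t,x}}\les N^{\beta/4-r}\|w\|_{L^\infty H^r}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{L1}\,(iv) gives \eqref{L4est} with exponent $\beta_c+\eps$. We may therefore assume $\theta\le\beta_c$, and in particular $\al<3$.

Suppose that $v_1,v_2$ satisfy \eqref{L4est} with an exponent $\beta_0<1$. Suppose that $0<\beta\le\beta_c$ satisfies
\begin{align}
1-\frac{(1+\theta)(\al-1+\beta)}\al&<\al-2+2\beta,\label{C1}\\
\frac{3\beta_c+\beta_0}4-\theta&<\al-2+2\beta.\label{C2}
\end{align}
We claim that \eqref{L4est} then holds with exponent $\beta+\eps$.

Normalize $\|w\|_{L^\infty H^r}=1$. Take $L=N^\beta$ and $K^\al\sim N^{\al-1}L$. Then $K\les N^{3/4}$, so $\kappa(M)\les M^{-2\sigma}\log N$ for $M\le K$. Condition \eqref{C1} gives $NK^{-2\sigma}\log N\les R_0=\mu L^2$. By \eqref{Vb},
\[
\|V_x\|_*\les K^{\al-2\sigma}\log N\sim\mu L\cdot NK^{-2\sigma}\log N\les\mu LR_0.
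\]
By \eqref{R1}, \eqref{R2}, \eqref{R3a} and \eqref{C2}, we also have $N^r\|GP\cR+e\|_{X_N^*}\les R_0$. Lemma \ref{L5} thus applies to $N^r\psi$. The norm equivalence in Proposition \ref{P1} proves the claim.

At $\beta=\theta$, condition \eqref{C1} is exactly $Q(\theta)>0$. Hence it holds for all $\beta\ge\theta-\eps$. Apply the claim first to $v_1$ and $v_2$, with $\beta_0=\beta_c+\eps$ and $\beta=\beta_1:=\max(\theta,\beta_c/2)$. Condition \eqref{C2} is clear for this choice.

To apply the claim again with $\beta_0=\beta_1+\eps$ and $\beta$ slightly below $\theta$, we need
\[
(3\beta_c+\beta_1)/4<\al-2+3\theta.
\]
If $\beta_1=\theta$, the left side is at most $\frac74\theta$. Otherwise it equals $\frac7{16}(1-x)$, where $x=\al-2$. Now $Q(\frac4{25}-\frac25x)=-(\frac3{25}+\frac x5)^2<0$, so $\theta>\frac4{25}-\frac25x$. Hence $x+3\theta>\frac{12}{25}-\frac x5>\frac7{16}(1-x)$, as required.
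\end{proof}

\subsection{Estimates for the difference and continuous dependence}\label{SSdiff}

Let $s>s_\al$ and $\sigma=\min(s-1,\frac35)$. Then $Q(\theta)>0$. Take $w=u_1-u_2$ and set
\[
E^2=\sum_NN\|\Delta_Nw\|_{L^\infty L^2}^2.
\]
This sum is finite, and $\|w\|_{L^\infty H^{1/2}}\les E$. Split the coefficients in \eqref{lin} at frequency $N/100$. The high parts are $O(N^{-\delta})$ in $H^{1/2+\eps}$, so
\[
N^{1/2}\|\wt w\|_{Z_N}\les\sum_{M\sim N}M^{1/2}\|\Delta_Mw\|_{L^\infty L^2}+N^{-\delta}E.
\]
Thus $\sum_NN\|\wt w\|_{Z_N}^2\les E^2$.

Propositions \ref{P1} and \ref{P3} show that $z=Ww$ satisfies
\[
\|z\|_{Z_N}+N^{-\beta/4}\|z\|_{L^4_{t,x}}\les N^{-1/2}E.
\]
Since $\beta<\theta$ and $\sigma>\frac12$, estimates \eqref{R2} and \eqref{R3b} give $N(|R_2|+|R_3|)\les N^{-\delta}E^2$. Multiply \eqref{en} by $N$ and sum over $N\ge N_0$. Estimate the frequencies $N<N_0$ directly from \eqref{lin}. We obtain
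\[
E^2\le C\|w(0)\|_{H^{1/2}}^2+C(T^{1/2}+N_0^{-\delta}+C_{N_0}T^2)E^2.
\]
Choosing $N_0$ large and then $T$ small proves \eqref{Lip}. Iteration gives uniqueness on any interval.

\begin{proof}[Proof of Theorem \ref{T2}\,(i) and of sufficiency in Theorem \ref{T1}]
Existence was proved after Proposition \ref{P2}. By compactness, if $\phi_n\to\phi$ in $H^s$, then any sequence of corresponding solutions has a subsequence converging in $C([0,T];H^s)$ to a solution with datum $\phi$. This gives continuous dependence at every datum with a unique solution. For $s>s_\al$, this includes all data.

For any $s>\frac32$, compactness also shows that the data whose solution set has diameter less than $1/n$ form an open subset of the ball. Hence the data with a unique solution form a $G_\delta$ set. It contains the smooth data, because all their solutions are smooth by Proposition \ref{P2}.
\end{proof}

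\section{Non-existence}\label{S4}

In this section $\al>1$ and $s>\frac32$. For large dyadic $N$, let $P_N^\pm$ be a smooth multiplier supported in $N/2<\pm\xi<2N$, with value $1$ at $\pm N$.

\begin{proposition}\label{P4}
Let $u$ be a solution in $H^s(\T)$ on $[0,T]$, and let $a=F_\om(u,\dx u)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\al\ge2$, $\mp\int_\T\Im a(0,x)\,dx>0$, and $\chi=1$;
\item[(ii)] $\al<2$, and $\chi$ is a real smooth function with $\mp\Im a(0,\cdot)>0$ on its support.
\end{enumerate}
Then $\|\chi P_N^\pm\dx\phi\|_{L^2}\les N^{1-s-\delta}$ for some $\delta>0$.
\end{proposition}

\begin{proof}
Let $v=\dx u$, $P=P_N^\pm$ and $K\sim N^\eps$. Define $A$ and $B$ by evaluating $F_\om$ and $F_{\bar\om}$ at the truncation of $u$ to frequencies $\les K$. Write $O_N$ for any function whose $L^\infty L^2$ norm is $O(N^{1-s})$.

In $P\dx F(u,v)$, some factor has size $\ges N$. If a second factor has size greater than $K$, its $L^\infty$ norm gains $K^{3/2-s}$. If the large factor is $u$ or $\bar u$, it gains $N^{-1}$. Commutators with $A$, and the term containing $B_x$, cost $O(K)$. Therefore
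\[
\cL Pv=A\dx Pv+P(B\bar v_x)+N^{1-\delta}O_N.
\]
Define $g$ by
\[
\ft g(\xi)=P(\xi)\sum_l\frac{(\xi-l)\ft B(l)\,\ft{\bar v}(\xi-l)}{\lambda(\xi)+\lambda(\xi-l)}.
\]
Then $g=N^{1-\al}O_N$ and $\cL g=P(B\bar v_x)+N^{2-\al}O_N$. After decreasing $\delta$, the function $y=Pv-g$ satisfies
\[
\cL y=Ay_x+N^{1-\delta}O_N.
\]
Also $A\to a$ uniformly as $N\to\infty$. So the sign hypothesis holds uniformly for $A$ on an interval $[0,T_0]$ independent of $N$.

In case (i), put $\psi=Gy$, with $G$ as in Section \ref{S3} and $\Theta=-i\dx^{-1}A$. The functions $\Theta_t$, $\Theta_{xx}$ and $A_x$ are $O(K^C)$ in $\A$. All errors in the computation of Proposition \ref{P1} can therefore be estimated directly in $L^2$. This gives
\[
\cL\psi=a_0\psi_x+N^{1-\delta}O_N,\qquad\|\psi\|_{L^2}\sim\|y\|_{L^2},
\]
where $a_0$ is the mean of $A$. Moreover,
\[
\Re(a_0\psi_x,\psi)=-\Im a_0\sum_\xi\xi|\ft\psi(\xi)|^2\ge cN\|\psi\|_{L^2}^2.
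\]

In case (ii), put $\psi=\chi y$. Since $[D^\al,\chi]y=N^{\al-1}O_N$ and $\al<2$, we have $\cL\psi=A\psi_x+N^{1-\delta}O_N$. Let $h=\mp\chi^2\Im A\ge c\chi^2$. Integration by parts gives
\[
\Re(A\psi_x,\psi)=\Re(hDy,y)+O(K)\|y\|_{L^2}^2,
\]
where $D$ has symbol $|\xi|$. On the spectrum of $y$, write $|\xi|=N/4+m(\xi)^2$, with $m=O(N^{1/2})$ smooth on the scale $N$. Commuting $m$ with $h$ gives $\Re(hm^2y,y)\ge-CK\|y\|_{L^2}^2$.

In both cases we conclude that, on $[0,T_0]$,
\[
\frac d{dt}\|\psi\|_{L^2}^2\ge cN\|\psi\|_{L^2}^2-CN^{1-\delta}N^{2-2s}.
\]
Integrating backward from $T_0$ gives $\|\psi(0)\|_{L^2}^2\les N^{2-2s-\delta}$. The proposition follows from the bound for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(ii) and Theorem \ref{T4}]
If $\al\ge2$, choose a trigonometric polynomial $\phi_0$ violating \eqref{M}. If $\al<2$, choose one with $\Im F_\om(\phi_0(0),\phi_0'(0))\ne0$, and take a nonzero $\chi$ supported near $0$. Put
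\[
\phi=\phi_0+\eta\sum_{j\ge1}j^{-1}2^{-js}\cos(2^jx)\in H^s(\T).
\]
For small $\eta>0$, the hypothesis of Proposition \ref{P4} holds with one of the two signs. For large $N$, however, $P_N^\pm\dx\phi$ is a single exponential of modulus $\sim N^{1-s}/\log N$. Thus there is no forward solution. The same argument applies to $\bar u(-t)$. This also proves necessity in Theorem \ref{T1}.

Sufficiency in Theorem \ref{T4} is classical. If $F_\om$ is real, the map $z\mapsto F_\om z+F_{\bar\om}\bar z$ is symmetric on $\R^2$. The pair $(u,\dx u)$ then solves a quasilinear symmetric hyperbolic system, perturbed by the skew-adjoint multiplier $iD^\al$. This multiplier drops out of every Sobolev energy identity, including those for differences. The energy method \cite{Kato,BS} gives well-posedness for $(u,\dx u)\in H^{s-1}\times H^{s-1}$ when $s-1>\frac32$.
\end{proof}

\section{Failure of the Lipschitz estimate}\label{S5}

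We prove Theorem \ref{T3}. Here $F_\om=3\om^2+3\bar\om^2+2|\om|^2$ is real, so \eqref{M} holds. Put $\sigma=s-1$ and $\theta=2\sigma-1$. Then $0<\theta<\frac16$ and $Q(\theta)<0$. The function $v=\dx u$ solves $\cL v=\dx F(v)$.

Suppose that the Lipschitz estimate holds. After decreasing $T$, smooth data that are small in $H^\sigma$ have smooth solutions on $[0,T]$, by Section \ref{S3}. Their flow $S(t)$ on mean-zero functions is Lipschitz in $H^{-1/2}$.

Let $\wt v$ be smooth, have mean zero, and be small in $L^\infty H^\sigma$. Then
\begin{equation}\label{stab}
\|\wt v(T)-S(T)\wt v(0)\|_{H^{-1/2}}\les\int_0^T\|\cL\wt v-\dx F(\wt v)\|_{H^{-1/2}}\,dt.
\end{equation}
To see this, telescope $S(T-t_j)\wt v(t_j)$ over a partition. Apply the Lipschitz estimate to each difference, and let the mesh tend to zero. We construct two approximate solutions that contradict \eqref{stab}.

\subsection{The potential}

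Let $n\to\infty$, and fix a small $\eta>0$. Choose integers $k,M$ and a number $\varepsilon>0$ with
\[
k\sim n^\theta,\qquad M^\al\sim n^{\al-1}k,\qquad n\varepsilon^2=n^{\al-2+4\eta}k^2.
\]
Then $n^{1/2}\les M\ll n$. Also $\varepsilon^2M^{2\sigma}\sim n^{Q(\theta)/\al+4\eta}\to0$ if $\eta$ is small. In particular, $\varepsilon^2=o(M^{-1})$. Set
\begin{gather*}
U=\varepsilon e^{i(Mx-\nu_1t)}+\varepsilon e^{i((k-M)x-\nu_2t)},\\
\nu_1=\lambda(M)-3\varepsilon^2M,\qquad\nu_2=\lambda(k-M)-3\varepsilon^2(k-M).
\end{gather*}
Then $\cL U=\dx(3\varepsilon^2U)$, which is the resonant part of $\dx F(U)$.

Put $c=(\nu_1+\nu_2)/k$ and $y=x-ct$. Define the real number $N\sim n$ by $\lambda'(N)=c$. We have
\begin{equation}\label{pot}
F_\om(U)=4\varepsilon^2+12\varepsilon^2\cos ky+a_{\rm fast}.
\end{equation}
The waves in $a_{\rm fast}$ have spatial frequencies $\pm2M+O(k)$ and time frequencies $O(M^\al)$.

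\subsection{The trapped packet}

Define $\ell$, $h$ and $\varkappa$ by
\[
\varkappa=\tfrac12\lambda''(N)\ell^{-2}=6N\varepsilon^2k^2\ell^2,\qquad h=k\ell.
\]
Then $\ell\sim n^{-\theta-\eta}$, $h\sim n^{-\eta}$ and $\varkappa\ges n^{2\theta}$. Let $\gamma>0$ be independent of $n$, and consider on $\R$ the equation
\begin{equation}\label{osc}
-\varphi''+2h^{-2}(1-\cos hz)\varphi-(\gamma/\varkappa)\varphi^3=e\varphi.
\end{equation}
At $h=\gamma/\varkappa=0$, it has the solution $\varphi_0=\pi^{-1/4}e^{-z^2/2}$, $e=1$.

The operator $-\partial_z^2+z^2-1$ is invertible on the Schwartz functions orthogonal to $\varphi_0$. We can therefore solve \eqref{osc} recursively as a formal series in $h^2$ and $\gamma/\varkappa$. The coefficients of $\varphi$ are real Schwartz functions, and at each step the coefficient of $e$ removes the component along $\varphi_0$.

Truncate the series at a sufficiently high order, and cut off $\ft\varphi$ smoothly at frequency $n^\eta$. This gives $\varphi_\gamma$ and $e_\gamma$ solving \eqref{osc} up to $O(n^{-10})$ in each Schwartz seminorm. Moreover, $\varphi_\gamma\to\varphi_0$ in the Schwartz space, and
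\begin{equation}\label{shift}
\varkappa(e_\gamma-e_{\gamma'})=(\gamma'-\gamma)\int_\R\varphi_0^4\,dz+o(1).
\end{equation}

Define $E_\gamma=\lambda(N)-cN-16N\varepsilon^2+\varkappa e_\gamma$ and
\[
Y_\gamma=(\gamma/N)^{1/2}e^{-iE_\gamma t}\sum_{j\in\Z}e^{iN(y+2\pi j)}\varphi_\gamma\big((y+2\pi j)/\ell\big).
\]
Its spectrum lies in $N+O(n^{\theta+2\eta})$. For fixed $\gamma$, the function $Y=Y_\gamma$ satisfies
\[
\|Y\|_\A\les N^{-1/2}\le\varepsilon,\qquad\|Y\|_{H^\sigma}\les n^{-\eta/2},\qquad\|Y\|_{H^{-1/2}}\sim\mathfrak n:=\ell^{1/2}/N.
\]
Expand $\lambda$ to second order at $N$ and use \eqref{osc}. We obtain
\begin{equation}\label{pack}
\cL Y=\dx\big[(4\varepsilon^2+12\varepsilon^2\cos ky+|Y|^2)Y\big]+o(\mathfrak n)\quad\text{in }L^\infty H^{-1/2}.
\end{equation}
Indeed, relative to $\|Y\|_{L^2}$, the cubic Taylor remainder is $O(N^{\al-3}\ell^{-3})=o(1)$. Replacing $\dx$ by $iN$ on the right costs $O(\varepsilon^2/\ell)=o(1)$. The overlap of different summands in $Y$ is negligible by Schwartz decay.

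\subsection{The remaining interactions}

We list the terms of $\dx F(U+Y)$ not yet accounted for. Those containing $|Y|^2U$ or $|Y|^2\bar U$ have size $\sim M$. Their $H^{-1/2}$ norm is $O(M^{1/2}\varepsilon\mathfrak n)=o(\mathfrak n)$.

Every other term is a sum of waves $e^{i(\xi x-\nu t)}$, with one time frequency $\nu$ for each $\xi$ in a given monomial. There are three cases.
\begin{itemize}
\item The remaining terms of $F(U)$ have $(|\xi|/M,\nu/M^\al)$ close to $(j,j')$. Here $j\in\{1,3\}$, $j'\in\{-1,1,3\}$ and $(j,j')\ne(1,1)$. Hence $|\lambda(\xi)-\nu|\ges M^\al$.
\item The term $a_{\rm fast}Y$ has $|\lambda(\xi)-\nu|\ges MN^{\al-1}$, since $M^\al\sim N^{\al-1}k$ and $n^{\theta+2\eta}\ll M$.
\item All other terms have $(\xi/N,\nu/N^\al)$ close to $(j,j)$, with $j\in\{-2,-1,2,3\}$. Hence $|\lambda(\xi)-\nu|\ges N^\al$.
\end{itemize}

Divide each of these waves by $i(\lambda(\xi)-\nu)$. Let $\varrho_0$ be the resulting sum in the first case, and $\varrho_1$ the sum in the other two. Then $\varrho_0$ has size $\sim M$ and is independent of $\gamma$, while $\varrho_1$ has size $\sim N$. In both $L^2$ and $\A$,
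\[
\|\varrho_0\|\les M^{1-\al}\varepsilon^3\les M^{-1/2}N^{-1},\qquad\|\varrho_1\|\les\frac{N\varepsilon^2}{MN^{\al-1}}\|Y\|\les M^{-2}\|Y\|.
\]

Set $\wt v_\gamma=U+Y_\gamma+\varrho_0+\varrho_1$. It has mean zero and tends to zero in $L^\infty H^\sigma$. The correctors change $\dx F$ in $H^{-1/2}$ by at most a constant times
\[
N^{1/2}\varepsilon^2(\|\varrho_0\|_{L^2}+\|\varrho_1\|_{L^2})\les N^{-5/4}+NM^{-3}\mathfrak n=o(\mathfrak n).
\]
Together with \eqref{pack}, this shows that the right side of \eqref{stab} is $o(\mathfrak n)$ for $\wt v=\wt v_\gamma$. The functions $U$ and $\varrho_0$ cancel in differences, and $\|\varrho_1\|_{H^{-1/2}}=o(\mathfrak n)$. The assumed Lipschitz estimate therefore gives
\[
\|Y_\gamma(T)-Y_{\gamma'}(T)\|_{H^{-1/2}}\le C\|Y_\gamma(0)-Y_{\gamma'}(0)\|_{H^{-1/2}}+o(\mathfrak n),
\]
with $C$ independent of $\gamma$ and $\gamma'$.

Choose $\gamma'=\gamma+\pi/(T\int_\R\varphi_0^4\,dz)$. By \eqref{shift}, the phases of the two packets differ by $\pi+o(1)$ at time $T$. Dividing by $\mathfrak n$ and letting $n\to\infty$, we obtain
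\[
\sqrt{\gamma'}+\sqrt\gamma\le C\big(\sqrt{\gamma'}-\sqrt\gamma\big).
\]
This is false for large $\gamma$, and Theorem \ref{T3} follows. \qed

\end{document}
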